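\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\PM}{\mathcal{M}_1}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Computable de Finetti measures by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Freer and Roy that the distribution
of an exchangeable sequence of real random variables and its de~Finetti
measure are uniformly computable from each other. Beyond the classical
de~Finetti theorem, one direction uses only Chebyshev's inequality, and the
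other only Riemann sums of a monotone function. Point masses need no special
treatment, and the same proof works in every computable Polish space.
\end{abstract}

\section{Introduction}

By de~Finetti's theorem, any exchangeable sequence of real random variables
can be generated in two stages: first draw a random probability measure
$\nu$, and then draw independent samples from $\nu$. The distribution of
$\nu$ is the \emph{de~Finetti measure} of the sequence. Freer and
Roy~\cite{FR} showed that the de~Finetti measure can be computed from the
distribution of the sequence, and conversely. This paper gives an elementary
proof of their theorem, in both directions and with the same uniformity.

The main observation concerns counting. A representation of a measure
supplies lower bounds on the probabilities of open sets, and in general no
upper bounds. But if $\sigma$ is open, then so is the condition ``more than
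$r$ of the first $N$ terms lie in $\sigma$'', because it never requires a
term to lie \emph{outside} $\sigma$. Chebyshev's inequality turns lower
bounds on the probabilities of such conditions into lower bounds on the
probabilities of conditions like $\nu(\sigma)>c$. These are exactly the
bounds that represent the de~Finetti measure.

\subsection{Earlier Work in Computable Probability Theory}

The proof in \cite{FR} recovers the de~Finetti measure from the mixed moments
of the variables $\nu(\sigma)$, by means of an effective Weierstrass theorem.
Point masses can make these moments noncomputable. Each approximating
polynomial is therefore split into a positive part, evaluated on open sets,
and a negative part, evaluated on their closures, and an argument with
continuity sets shows that nothing is lost. The converse direction rests on
results of M\"uller~\cite{Muller} and Schr\"oder~\cite{Schroder} on
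computable measures and integration.

The shortest earlier argument known to us is that of
Hoyrup~\cite{Hoyrup11,Hoyrup13}. It concerns mixtures over an effectively
closed class of ergodic measures on Cantor space, and so covers binary
exchangeable sequences. The map from mixing measures to mixtures is a
computable injection on an effectively compact space, and hence has a
computable inverse. This relies on the effective compactness of a space of
measures on measures and on an inversion theorem. For real sequences one
would also have to compactify the line and translate the representations.
The proof below uses no moment problem, polynomial approximation, continuity
sets or compactness, and it quotes no theorem of computable analysis.

Its ingredients are old. Second-moment estimates for the frequencies of an
exchangeable sequence go back to de~Finetti~\cite{deFinetti}. Empirical
measures underlie the proof of the classical theorem by Diaconis and
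Freedman~\cite{DF}, and rates of convergence in the binary case are studied by
Mijoule, Peccati, and Swan~\cite{MPS}. On the computable side,
Hoyrup~\cite{Hoyrup11} relates the computability of an ergodic decomposition
to the effective convergence of averages, Rute~\cite{Rute} treats effective
convergence in de~Finetti's theorem using backward martingales, and Ackerman,
Avigad, Freer, Roy, and Rute~\cite{AAFRR} use a sampling bound to compute a
graphon from the distribution of its random graph.
Proposition~\ref{forward} is a finite version of the usual construction of
products of valuations by iterated lower integrals (see, e.g.,
Collins~\cite{Collins}). What we add is the one-sided
formula~\eqref{formula}, together with the observation that it can be
evaluated directly from the given lower bounds.

\section{de Finetti's Theorem}

A sequence $X=\{X_i\}_{i\ge1}$ of random variables is \emph{exchangeable}
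when permuting finitely many of its terms does not change its distribution.
The following classical result defines the object to be computed.

\begin{theorem}[de Finetti; see {\cite[Thm.~1.1]{Kallenberg}}]
\label{classical}
For every exchangeable sequence $X$ with values in a Polish space $S$, there
is an almost surely unique random probability measure $\nu$ on $S$ such that
\begin{equation}\label{ciid}
\Pr[X\in\cdot\mid\nu]=\nu^\infty\quad\text{a.s.}
\end{equation}
\end{theorem}

One calls $\nu$ the \emph{directing random measure}. We write $\chi$ for the
distribution of $X$ and $\mu$ for the distribution of $\nu$, and we put
$V_\sigma:=\nu(\sigma)$. Until Section~\ref{general}, the space $S$ is $\R$.

\subsection{An Example}

Let $X$ be a sequence of tosses of a coin with random bias $\theta$, and
suppose that we want lower bounds on $\Pr\{\theta>\frac12\}$. It is natural
to replace $\theta$ by the frequency $\overline X_N$ of heads in $N$ tosses.
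The fair coin, for which the true value is $0$, shows that two corrections
are needed. First, $\Pr\{\overline X_N>\frac12\}$ tends to $\frac12$, so we
must ask the frequency to clear the threshold by a margin. Second, a fair
coin still clears a small margin with positive probability, so we must
subtract an allowance for error. These corrections suffice: by
Proposition~\ref{counting} below, whatever the distribution of $\theta$,
\[
\Pr\{\theta>\tfrac12\}
=\sup_{n\ge1}\Bigl(\Pr\bigl\{\overline X_{n^3}>\tfrac12+\tfrac1n\bigr\}
-\tfrac1n\Bigr).
\]

\subsection{The Computable de Finetti Theorem}

\begin{theorem}[Computable de Finetti; Freer and Roy \cite{FR}]\label{main}
For exchangeable sequences of real random variables, $\mu$ is computable
relative to $\chi$, and $\chi$ is computable relative to $\mu$, by algorithms
that do not depend on the sequence. In particular, either both measures are
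computable or neither is.
\end{theorem}

\subsubsection{Outline of the Proof}

Section~\ref{representations} recalls the definitions. They amount to saying
that $\chi$ is given by lower bounds on the probabilities of finite unions
and intersections of events $\{X_l\in\sigma\}$, and that $\mu$ is given
likewise by the events $\{V_\sigma>c\}$. Section~\ref{mainproof} translates
between the two kinds of event. To compute $\chi$, we integrate out the
variables $X_l$ one at a time. To compute $\mu$, we replace each $V_\sigma$
by a frequency, as in the example.

\section{Computable Representations}\label{representations}

We use the representations of \cite[\S3]{FR}.

\subsection{Representations of Probability Measures}

Consider a space with an enumerated subbasis, and call a finite union of
finite intersections of subbasic sets a \emph{lattice set}. The \emph{name}
of a Borel probability measure $\eta$ is the set of pairs $(B,q)$ such that
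$B$ is (a code for) a lattice set and $q<\eta(B)$ is rational. The subbases
are as follows:
\begin{itemize}
\item for $\R$, the open intervals with rational endpoints;
\item for $\R^\omega$, the cylinders
$I_1\times\dots\times I_n\times\R^\omega$, where the $I_l$ are such
intervals;
\item for the space $\PM(\R)$ of probability measures on $\R$, the sets
$\{\gamma:\gamma(\sigma)>c\}$, where $\sigma$ is a lattice set of $\R$ and
$c\in\Q$.
\end{itemize}
A measure is \emph{computable} when its name is computably enumerable (c.e.).
It is \emph{computable relative to} $\eta$ when a fixed algorithm, given any
enumeration of the name of $\eta$, enumerates its name.

Similarly, reals $r_e$ are \emph{c.e.\ relative to $\eta$, uniformly in $e$},
when such an algorithm enumerates the pairs $(e,q)$ with $q\in\Q$ and
$q<r_e$. This property is preserved by finite averages, by subtracting
rationals, and by suprema of uniformly given sequences. (For the last,
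$q<\sup_n r_n$ holds just when $q<r_n$ for some $n$.)

\subsection{Positive Events}

It is convenient to restate the names of $\chi$ and $\mu$ in terms of events.
Let $\Lat$ consist of the lattice sets of $\R$ (among them $\emptyset$),
together with $\R$ itself.

\begin{definition}[Positive event]
A \emph{positive event} is an event given by an expression built, using
finite unions and intersections, from the \emph{basic events}
\[
\{X_l\in\sigma\}\quad\text{and}\quad\{V_\sigma>c\}
\qquad(l\ge1,\ \sigma\in\Lat,\ c\in\Q).
\]
Empty unions and intersections are allowed. It is an \emph{$X$-event} if only
basic events of the first kind appear, and a \emph{$\nu$-event} if only those
of the second kind appear.
\end{definition}

\begin{lemma}[Names via events]\label{names}
The name of $\chi$ and the set of pairs $(E,q)$, where $E$ is an $X$-event
and $q<\Pr(E)$ is rational, can be uniformly enumerated from each other. The
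same holds for $\mu$ and $\nu$-events.
\end{lemma}

\begin{proof}
Every lattice set of $\R^\omega$ describes an $X$-event, and every lattice
set of $\PM(\R)$ describes a $\nu$-event. Conversely, given an $X$-event
mentioning only $X_1,\dots,X_n$, intersect it with
$\bigcap_{l\le n}\{|X_l|<M\}$ and distribute; given a $\nu$-event, replace
each $V_\R$ by $V_{(-M,M)}$. In either case the result is described by a
lattice set, and it increases to the given event as the integer $M$ grows.
Take the supremum of the probabilities over $M$.
\end{proof}

\section{Proof of the Computable de Finetti Theorem}\label{mainproof}

We begin with the passage from $\mu$ to $\chi$.

\begin{proposition}[Integrating out]\label{forward}
The real $\Pr(E)$ is c.e.\ relative to $\mu$, uniformly in the positive
event $E$.
\end{proposition}

\begin{proof}
We proceed by recursion on $n$, where $E$ mentions no $X_l$ with $l>n$. If
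$n=0$, then $E$ is a $\nu$-event and Lemma~\ref{names} applies. If $n\ge1$,
distribute and merge the conditions on $X_n$ to write
\[
E=\bigcup_{i=1}^m\bigl(E_i\cap\{X_n\in\sigma_i\}\bigr),
\]
where $\sigma_i\in\Lat$ and the $E_i$ are positive events mentioning only
$\nu,X_1,\dots,X_{n-1}$. Thus $E=\{X_n\in T\}$, where $T$ is the union of
those $\sigma_i$ for which $E_i$ occurs. Conditionally on
$\nu,X_1,\dots,X_{n-1}$, the set $T$ is fixed and, by \eqref{ciid}, $X_n$ has
distribution $\nu$. Hence
\begin{equation}\label{riemann}
\Pr(E)=\Ex\,\nu(T)=\int_0^1\Pr\{\nu(T)>t\}\,dt
=\sup_{M\ge1}\frac1M\sum_{a=1}^M\Pr\Bigl\{\nu(T)>\frac aM\Bigr\}.
\end{equation}
The last equality holds because the integrand is nonincreasing, so that each
Riemann sum is at most the integral and within $1/M$ of it. For
$J\subseteq\{1,\dots,m\}$, put $\sigma_J:=\bigcup_{i\in J}\sigma_i$. As $\nu$
is monotone,
\[
\{\nu(T)>t\}=\bigcup_{J\subseteq\{1,\dots,m\}}
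\Bigl(\{V_{\sigma_J}>t\}\cap\bigcap_{i\in J}E_i\Bigr).
\]
For rational $t$ this is a positive event, computable from $E$ and $t$, that
mentions no $X_l$ with $l>n-1$. By recursion, the probabilities on the right
of \eqref{riemann} are uniformly c.e.\ relative to $\mu$, and therefore so is
$\Pr(E)$.
\end{proof}

For the passage from $\chi$ to $\mu$, let $E$ be a $\nu$-event, built from
the basic events $\{V_{\sigma_j}>c_j\}$ for $j=1,\dots,k$. For $n\ge1$,
define the frequencies
\[
F_{n,j}:=\frac{\#\{l\le n^3: X_l\in\sigma_j\}}{n^3},
\]
and let $A_n$ be the event obtained from $E$ by replacing each
$\{V_{\sigma_j}>c_j\}$ with $\{F_{n,j}>c_j+\frac1n\}$.

\begin{proposition}[Counting formula]\label{counting}
With this notation,
\begin{equation}\label{formula}
\Pr(E)=\sup_{n\ge1}\Bigl(\Pr(A_n)-\frac kn\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Conditionally on $\nu$, the frequency $F_{n,j}$ is an average of $n^3$
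independent indicators with mean $V_{\sigma_j}$, and so has variance at most
$n^{-3}$. Chebyshev's inequality gives
$\Pr\{|F_{n,j}-V_{\sigma_j}|>\frac1n\}\le\frac1n$. Therefore, outside an
event of probability at most $k/n$, we have for every $j\le k$ that
\[
V_{\sigma_j}>c_j+\tfrac2n
\quad\Longrightarrow\quad F_{n,j}>c_j+\tfrac1n
\quad\Longrightarrow\quad V_{\sigma_j}>c_j.
\]
Let $B_n$ be obtained from $E$ by replacing each $c_j$ with $c_j+\frac2n$.
Unions and intersections preserve inclusions, so $B_n\subseteq A_n\subseteq E$
outside the same exceptional event. Hence
\[
\Pr(B_n)-\frac{2k}n\;\le\;\Pr(A_n)-\frac kn\;\le\;\Pr(E).
\]
The finitely many inequalities in $E$ are strict, so $B_n$ increases to $E$,
and the left side tends to $\Pr(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{forward} and Lemma~\ref{names}, $\chi$ is computable
relative to $\mu$. For the other direction, note that for rational $t$,
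\[
\{F_{n,j}>t\}=
\bigcup_{\substack{L\subseteq\{1,\dots,n^3\}\\ |L|>tn^3}}\
\bigcap_{l\in L}\{X_l\in\sigma_j\}.
\]
So $A_n$ is an $X$-event, computable from $E$ and $n$. By Lemma~\ref{names},
we can enumerate the rationals below $\Pr(A_n)$ from the name of $\chi$.
Output $(E,q)$ whenever $q+k/n$ is found to be below $\Pr(A_n)$ for some $n$.
By \eqref{formula}, this lists exactly the pairs in which $E$ is a
$\nu$-event and $q<\Pr(E)$, and by Lemma~\ref{names} these yield the name of
$\mu$. Neither algorithm depends on the sequence $X$.
\end{proof}

\section{Exchangeability in Other Spaces}\label{general}

In discussing set-valued sequences, Freer and Roy \cite[\S6.3]{FR} raise the
possibility of extending their theorem to computable Polish spaces. The proof
above gives this extension without further work.

Let $S$ be a second-countable $T_0$ space with an enumerated subbasis. Allow
empty unions and intersections in forming lattice sets, and let $\Lat$ be the
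family of lattice sets of $S$. Give $S^\omega$ the subbasis of sets
$\{x:x_l\in\sigma\}$, and give $\PM(S)$ the subbasis of sets
$\{\gamma:\gamma(\sigma)>c\}$, where $\sigma\in\Lat$ and $c\in\Q$.

\begin{theorem}[General state spaces]
Suppose that a sequence $X$ in $S$ and a random Borel probability measure
$\nu$ on $S$ satisfy \eqref{ciid}. Then their distributions are uniformly
computable relative to each other. In particular, this holds for every
exchangeable sequence in a computable Polish space and its directing random
measure.
\end{theorem}

\begin{proof}
With these subbases, Lemma~\ref{names} holds by definition. Apart from that
lemma, Section~\ref{mainproof} uses only \eqref{ciid} and the fact that
$\Lat$ is a family of measurable sets, containing $\emptyset$ and $S$, that
is effectively closed under finite unions and intersections. The last
assertion follows from Theorem~\ref{classical}.
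\end{proof}

\end{document}
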